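\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\mures}{\mu_{\mathrm{res}}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\cadlag}{c\`adl\`ag}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
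\numberwithin{equation}{section}

\title{A short proof of the mean-field limit for\\ integrate-and-fire neurons with common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hambly, Petronilia, Reisinger and S{\o}jmark proved that a network of integrate-and-fire neurons with common noise, random refractory periods and random resets converges to the unique solution of a stochastic Fokker--Planck equation. We give a short, self-contained proof. An energy estimate for mollified distribution functions shows that any two approximate solutions of the equation are close, and a second moment computation shows that the empirical measures are approximate solutions. Existence, uniqueness, measurability with respect to the common noise and convergence then follow together. The argument needs no tightness criterion, change of measure or heat kernel estimate. It gives convergence in probability, uniformly in time, for coefficients that are merely Lipschitz.
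\end{abstract}

\section{Introduction}

In an integrate-and-fire network, the membrane potential of each neuron diffuses until it reaches a threshold, which we place at $0$. The neuron then spikes, stays inactive for a refractory period, and restarts from a lower level. If all neurons share a noise $W^0$, the density $V_t$ of the potentials remains random in the large population limit. Formally, it solves
\begin{equation}\label{eq:formal}
\mathrm{d}V_t=\bigl\{\tfrac12\partial_{xx}(\sigma^2V_t)-\partial_x(bV_t)+\rr_t\,\mures\bigr\}\dd t-\rho\,\partial_x(\sigma V_t)\dd W^0_t-\delta_0\dd F_t ,
\end{equation}
where $F$ is the mean cumulative spike count, $\rr$ is the rate of resets, $\mures$ is the law of the reset level, and $b$ and $\rho$ depend on $V$ and $F$. Hambly, Petronilia, Reisinger and S{\o}jmark \cite{HPRS} proved that \eqref{eq:formal} is well posed and is the limit of the network. The purpose of this paper is to simplify their proof.

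\subsection{Existing literature}

Without common noise, instantaneous spike transmission can cause blow-up \cite{CCP}, while gradual or delayed transmission gives global well-posedness \cite{IT,CRSS}. With common noise, the only earlier proof we know of is that of \cite{HPRS}, which extends the work of Hambly and Ledger \cite{HL} and Hambly and S{\o}jmark \cite{HS} on absorbed diffusions. It has five stages. Boundary, tail and increment estimates for the particles are derived in a companion paper \cite{Supp}, using a scale transformation and Girsanov's theorem. These give tightness in the $M_1$-topology of \cite{Ledger}. The limit points are then identified as solutions. Uniqueness is proved by an $H^{-1}$ estimate based on the Dirichlet heat kernel and on lemmas from \cite{HL,HS}. Finally, a Yamada--Watanabe argument yields a strong solution.

\subsection{Contributions and outline of the method}

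We run the uniqueness argument on the particle system itself. More precisely, we prove a stability theorem for pairs $(\nu,F)$ that satisfy \eqref{eq:formal} up to a small residual. The empirical measures are then a Cauchy sequence, and every solution must equal their limit. This replaces the tightness, identification and Yamada--Watanabe stages. Three observations keep the remaining work short.
\begin{enumerate}[(1)]
\item We mollify with a one-sided, compactly supported kernel. No reflected kernel is needed, and both commutator estimates follow from one pointwise inequality (Lemma~\ref{lem:comm}).
\item The boundary estimate is needed only after integration in time. In that form it follows by testing the equation against $e^{x/h}$ (Lemma~\ref{lem:boundary}).
\item The errors made by the individual resets are orthogonal, so their average is controlled by one variance computation (Proposition~\ref{prop:residual}).
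\end{enumerate}

We use no result of \cite{HPRS,Supp,HL,HS}, but we keep several of their ideas. The two-level scheme, with an $L^2$ bound for one solution followed by an estimate for the antiderivative of a difference, comes from \cite{HL,HS,HPRS}, as does the truncation of the tails. The independence behind (3) is the one used in \cite[Lemma~3.3 and Proposition~3.4]{HPRS}, and our moment bound follows the Gr\"onwall argument of \cite{Supp}. Kernel smoothing for measure-valued SPDEs goes back to \cite{Kot,KX}, and energy estimates for distribution functions also appear in \cite{FS}. Energy estimates for mollified empirical measures go back to \cite{Oel}; see \cite{KOS} for a version with common noise on the torus. Lemma~\ref{lem:gronwall} is a simple stochastic Gr\"onwall lemma in the spirit of \cite{Sch}, and obtaining a strong solution by comparing two approximations is reminiscent of \cite{GK}.

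\section{Main results}\label{sec:main}

Fix $T>0$ and a filtered probability space satisfying the usual conditions. The \emph{inputs} are mutually independent: Brownian motions $W^0,W^1,\dots$ of the filtration, and $\mathcal F_0$-measurable variables $X_0^i$ with density $V_0$, $\varsigma^i_k$ with density $p$, and $-\xi^i_k$ with law $\mures$, for $i,k\ge1$. Given a flow of measures $\nu$ and a non-decreasing process $F$, we write
\[
\ff_t=\int_0^t\KK(t-s)\dd F_s,\qquad \rr_t=\int_0^tp(t-s)\dd F_s,
\]
and $b_t=b(t,\cdot,\nu_t,\ff_t)$, $\sigma_t=\sigma(t,\cdot)$, $\rho_t=\rho(t,\nu_t,\ff_t)$. The same quantities for $(\nu^N,F^N)$ or $(\tilde\nu,\tilde F)$ carry a superscript $N$ or a tilde. The particle system of \cite{HPRS} is
\begin{equation}\label{eq:particles}
\left\{\begin{aligned}
\mathrm{d}X^i_t&=\ind_{\{X^i_t<0\}}\Bigl[b^N_t(X^i_t)\dd t+\sigma_t(X^i_t)\Bigl(\rho^N_t\dd W^0_t+\sqrt{1-(\rho^N_t)^2}\dd W^i_t\Bigr)\Bigr]\\
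&\qquad-\mathrm{d}\sum_{k\ge1}\xi^i_k\ind_{\{\tau^i_k+\varsigma^i_k\le t\}},\\
\tau^i_k&=\inf\{t\in(\tau^i_{k-1}+\varsigma^i_{k-1},T]:X^i_{t-}\ge0\},\qquad\tau^i_0=\varsigma^i_0=0,\\
\nu^N_t&=\frac1N\sum_{i=1}^N\ind_{\{X^i_t<0\}}\delta_{X^i_t},\qquad F^N_t=\frac1N\sum_{i=1}^N\sum_{k\ge1}\ind_{\{\tau^i_k\le t\}},
\end{aligned}\right.
\end{equation}
with $\inf\emptyset=\infty$.

\subsection{Assumptions and Notation}

Let $\M$ be the set of sub-probability measures on $\R_-=(-\infty,0]$ with a finite first moment. We give it the metric $d_0(\mu,\tilde\mu)=\sup\{|\langle\mu-\tilde\mu,\psi\rangle|:\|\psi\|_{\mathrm{Lip}}\le1,\ |\psi(0)|\le1\}$. Integration by parts gives
\begin{equation}\label{eq:d0}
d_0(\mu,\tilde\mu)=|\mu(\R_-)-\tilde\mu(\R_-)|+\int_{-\infty}^0\bigl|\mu(-\infty,x]-\tilde\mu(-\infty,x]\bigr|\dd x .
\end{equation}
This is the $1$-Wasserstein distance once the missing mass is placed at the point $1$, so $\M$ is Polish. We write $D_S$ for the \cadlag\ paths $[0,T]\to S$, $\mathcal C_\R$ for the continuous real paths, and $\mathscr S$ for the Schwartz space. Primes denote derivatives of functions of one variable.

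\begin{assumption}[Standing hypotheses]\label{ass:main}
There are $C,\gamma,R>0$ such that the following hold.
\begin{enumerate}[(i)]
\item The functions $b$, $\sigma$, $\rho$ are Borel and are Lipschitz in $(x,\mu,f)\in\R\times\M\times\R$, uniformly in $t$. Moreover, $|b(t,0,\mu,f)|\le C(1+\langle\mu,|x|\rangle+|f|)$.
\item $C^{-1}\le\sigma\le C$ and $0\le\rho\le1-\gamma$.
\item $\KK$ and $p$ are probability densities in $W^{1,1}(\R_+)$ with $\KK(0)=p(0)=0$.
\item $V_0\in L^2(\R_-)$ has all exponential moments, and $\mures$ is supported in $[-R,-\gamma]$.
\end{enumerate}
\end{assumption}

This is in force throughout. It is implied by \cite[Assumption~2.1]{HPRS}, which also asks for $\mathcal C^2$ coefficients, a sub-Gaussian initial law, and Lipschitz continuity of $\rho$ in a metric smaller than $d_0$. By (iii), the kernels are bounded and, when $F_0=0$,
\begin{equation}\label{eq:conv}
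\ff=\KK'*F,\qquad\rr=p'*F,\qquad\int_0^t\rr_s\dd s=(p*F)_t .
\end{equation}
In \cite{HPRS}, uniqueness is proved in the following class, and the limit is shown to belong to it.

\begin{assumption}[The class of {\cite[Assumption~2.2]{HPRS}}]\label{ass:class}
The process $\nu$ is \cadlag\ for the weak topology on sub-probability measures, $F$ is \cadlag, and:
\begin{enumerate}[(i)]
\item each $\nu_t$ is supported in $\R_-$;
\item $F$ is non-decreasing and $\nu_t(-\infty,0)+F_t-(p*F)_t=1$;
\item $\E\sup_{t\le T}\nu_t(-\infty,-r)=o(e^{-ar})$ as $r\to\infty$, for every $a>0$;
\item $\E\int_0^T\nu_t(-\varepsilon,0)\dd t=o(\varepsilon^{1+\beta})$ as $\varepsilon\to0$, for some $\beta>0$;
\item $\E\int_0^T\nu_t(x_1,x_2)^2\dd t\le C|x_2-x_1|^{\theta}$ for all $x_1<x_2$, for some $C,\theta>0$.
\end{enumerate}
\end{assumption}

\subsection{Solutions, Approximate Solutions and the Limit Theorem}

A \emph{test function} is a smooth $\phi:\R\to\R$ such that $\phi,\phi',\phi''$ are bounded on $\R_-$. We set
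\[
[\phi]^2=\sup_{x\le0}e^{x}\bigl(\phi(x)^2+\phi'(x)^2\bigr).
\]

\begin{definition}\label{def:sol}
An adapted \cadlag\ process $(\nu,F)$ in $\M\times\R$ is \emph{admissible with bound $K$} if $F$ is non-decreasing, $F_0=0$, and
\begin{equation}\label{eq:K}
\E\Bigl[F_T^2+\sup_{t\le T}\langle\nu_t,e^{a|x|}\rangle\Bigr]\le K(a)<\infty\qquad\text{for all }a\ge1 .
\end{equation}
Its \emph{residual} $\Res_t(\phi)$ is defined by
\begin{equation}\label{eq:spde}
\begin{aligned}
\langle\nu_t,\phi\rangle={}&\langle V_0,\phi\rangle+\int_0^t\Bigl(\langle\nu_s,b_s\phi'+\tfrac12\sigma_s^2\phi''\rangle+\rr_s\langle\mures,\phi\rangle\Bigr)\dd s\\
&+\int_0^t\rho_s\langle\nu_s,\sigma_s\phi'\rangle\dd W^0_s-\phi(0)F_t+\Res_t(\phi).
\end{aligned}
\end{equation}
An admissible pair is a \emph{solution} if $\Res(\phi)=0$ a.s.\ for each $\phi\in\mathscr S$. For $h\in(0,1)$, it is an \emph{$h$-approximate solution} if $\E\sup_{t\le T}\Res_t(\phi)^2\le h^7[\phi]^2$ for every test function $\phi$.
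\end{definition}

With $\Res=0$, \eqref{eq:spde} is the SPDE of \cite[Theorem~2.3]{HPRS}. By a cut-off and dominated convergence, a solution has $\Res(\phi)=0$ for all test functions, so it is $h$-approximate for every $h$. Taking $\phi=1$ in \eqref{eq:spde} gives the mass balance
\begin{equation}\label{eq:mass}
\nu_t(\R_-)+F_t-(p*F)_t=1+\Res_t(1).
\end{equation}

An adapted pair that starts from $V_0$ and satisfies Assumption~\ref{ass:class} is admissible. Indeed, (ii) gives $F_0=0$ and, by Gr\"onwall's inequality, $F_T\le e^{\|p\|_\infty T}$. Then (iii) gives \eqref{eq:K}, and uniform integrability makes $\nu$ \cadlag\ for $d_0$. The next theorem therefore contains Theorems~2.3, 2.5 and~2.6 and Proposition~5.2 of \cite{HPRS}. We do not revisit the flux condition and the McKean--Vlasov representation, which are deduced there from these results.

\begin{theorem}[Well-posedness and mean-field limit]\label{thm:main}
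Under Assumption~\ref{ass:main}, the following hold.
\begin{enumerate}[(a)]
\item There is a solution $(\nu,F)$ such that $\sup_{t\le T}\bigl(d_0(\nu^N_t,\nu_t)+|F^N_t-F_t|\bigr)\to0$ in probability.
\item There is a Borel map $Q:\mathcal C_\R\to D_\M\times D_\R$ such that every solution, on any filtered space, equals $Q(W^0)$ almost surely. In particular, pathwise uniqueness and uniqueness in law hold.
\item The solution satisfies Assumption~\ref{ass:class}. Almost surely, every $\nu_t$ has a density $V_t$, and $\sup_{t\le T}\|V_t\|_{L^2}<\infty$.
\item The sequence $(\nu^N,F^N,W^0)$ is tight on $(D_{\mathscr S'},M_1)\times(D_\R,M_1)\times\mathcal C_\R$ and converges weakly there to $(\nu,F,W^0)$. The map $Q$ is also Borel into $(D_{\mathscr S'},M_1)\times(D_\R,M_1)$. The means $\langle\nu^N_t,x\rangle$ converge to $\langle\nu_t,x\rangle$ in probability, uniformly in $t$.
\end{enumerate}
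\end{theorem}

It rests on the following result.

\begin{theorem}[Stability]\label{thm:stab}
Fix $K$ and $\varepsilon>0$. For all sufficiently small $h$, any two $h$-approximate solutions with bound $K$, for the same filtration and the same $W^0$, satisfy
\[
\prob\Bigl[\sup_{t\le T}\bigl(d_0(\nu_t,\tilde\nu_t)+|F_t-\tilde F_t|\bigr)>\varepsilon\Bigr]\le\varepsilon .
\]
\end{theorem}

\subsection{Plan of the paper}

Section~\ref{sec:particles} shows that the particle system is an approximate solution. Section~\ref{sec:stab} proves Theorem~\ref{thm:stab}, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Estimates for the Finite Particle System}\label{sec:particles}

In this section, $C$ denotes constants that do not depend on $N$ or $\phi$.

\begin{proposition}[Well-posedness and moments]\label{prop:moments}
The system \eqref{eq:particles} has a pathwise unique solution, which is a measurable function of the inputs. The pairs $(\nu^N,F^N)$ are admissible with a bound $K$ independent of $N$.
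\end{proposition}

\begin{proof}
Neuron $i$ spikes at most $n^i=1+\#\{k\ge1:\varsigma^i_1+\dots+\varsigma^i_k\le T\}$ times. Since $\prob[n^i>k]\le(\|p\|_\infty T)^k/k!$, the variable $n^i$ has all exponential moments. Between consecutive spikes or resets, the active potentials solve an SDE with Lipschitz coefficients. Solving these finitely many equations in turn proves the first claim.

Let $m^i$ be the martingale part of $X^i$. Its quadratic variation is at most $CT$, so the exponential moments of $\zeta^i=|X^i_0|+n^i+\sup_t|m^i_t|$ are bounded uniformly in $i$ and $N$. With $\bar\zeta=N^{-1}\sum_j\zeta^j$, we have $F^N_T\le\bar\zeta$, $\ff^N\le C\bar\zeta$ and
\[
|X^i_t|\le C(\zeta^i+\bar\zeta)+C\int_0^t\Bigl(|X^i_s|+\frac1N\sum_j|X^j_s|\Bigr)\dd s .
\]
Gr\"onwall's inequality, applied first to the average over $i$ and then to each $i$, gives $\sup_t|X^i_t|\le C(\zeta^i+\bar\zeta)$. Now \eqref{eq:K} follows from Jensen's inequality.
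\end{proof}

\begin{proposition}[Size of the residual]\label{prop:residual}
For every test function $\phi$, the residual of $(\nu^N,F^N)$ satisfies $\E\sup_{t\le T}\Res^N_t(\phi)^2\le CN^{-2/3}[\phi]^2$. Hence, for each $h$, the pair $(\nu^N,F^N)$ is $h$-approximate for all large $N$.
\end{proposition}

\begin{proof}
The process $\phi(X^i_t)\ind_{\{X^i_t<0\}}$ jumps by $-\phi(0)$ at a spike and by $\phi(-\xi^i_k)$ at a reset. Applying It\^o's formula between these times and averaging over $i$, we find
\[
\Res^N_t(\phi)=\langle\nu^N_0-V_0,\phi\rangle+\frac1N\sum_i\int_0^t\ind_{\{X^i_s<0\}}(\sigma_s\phi')(X^i_s)\sqrt{1-(\rho^N_s)^2}\dd W^i_s+\Gamma_t ,
\]
where $\Gamma_t=N^{-1}\sum_{i,k}\Gamma^{i,k}_t$ and
\[
\Gamma^{i,k}_t=\phi(-\xi^i_k)\ind_{\{\tau^i_k+\varsigma^i_k\le t\}}-\langle\mures,\phi\rangle\int_0^{(t-\tau^i_k)^+}p(s)\dd s .
\]
We have $\phi^2+\phi'^2\le[\phi]^2e^{|x|}$ on $\R_-$. By independence, Doob's inequality and \eqref{eq:K}, the first two terms therefore contribute at most $C[\phi]^2/N$. The term $\Gamma$ is linear in $\phi$ and sees only its values on $[-R,0]$. After splitting $\phi$ into positive and negative parts and rescaling, it suffices to show that $\E\sup_t\Gamma_t^2\le CN^{-2/3}$ for measurable $\phi$ with $0\le\phi\le1$.

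Fix $t$ and $(i,k)\ne(j,l)$, and let $\mathcal G$ be generated by all inputs except $(\xi^i_k,\varsigma^i_k)$. Up to and including time $\tau^i_k$, the system agrees with the one in which neuron $i$ is never reset after its $k$-th spike, and that system is $\mathcal G$-measurable. Hence $\tau^i_k$ is $\mathcal G$-measurable, which gives $\E[\Gamma^{i,k}_t\mid\mathcal G]=0$. For the same reason, $\Gamma^{j,l}_t\ind_A$ is $\mathcal G$-measurable for $A=\{\tau^j_l<\tau^i_k\}$ and for $A=\{\tau^j_l=\tau^i_k\}$. So $\E[\Gamma^{i,k}_t\Gamma^{j,l}_t\ind_A]=0$ for both events, and by symmetry also for $A=\{\tau^j_l>\tau^i_k\}$. The $\Gamma^{i,k}_t$ are thus orthogonal. Since $|\Gamma^{i,k}_t|\le\ind_{\{\tau^i_k\le T\}}$ and $F^N_T$ is square integrable, we obtain $\E\Gamma_t^2\le\E F^N_T/N\le C/N$.

Finally, $\Gamma$ is the difference of a non-decreasing process and a process with Lipschitz constant $\|p\|_\infty F^N_T$. Therefore, for any integer $m\ge1$,
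\[
\sup_{t\le T}|\Gamma_t|\le\max_{0\le j\le m}|\Gamma_{jT/m}|+CF^N_T/m .
\]
This gives $\E\sup_t\Gamma_t^2\le C(m/N+m^{-2})$, and we take $m=\lceil N^{1/3}\rceil$.
\end{proof}

\section{Stability of the SPDE}\label{sec:stab}

Throughout this section, $(\nu,F)$ is an $h$-approximate solution with bound $K$. Positive constants $c,C$ depend only on $T$, $K$ and the data in Assumption~\ref{ass:main}. The letter $\Lambda$ denotes a \emph{random constant}: a non-negative, non-decreasing, adapted process such that $\prob[\Lambda_T>L]\to0$ as $L\to\infty$, uniformly in $h$ and in the pairs considered. All of these may change from line to line. Sums and products of random constants are random constants, and \eqref{eq:K} gives
\[
F_t+\rr_t+\langle\nu_t,|x|\rangle+|b_t(0)|\le\Lambda_t .
\]
The letter $M$ denotes a continuous local martingale started at $0$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(I)$, where $I=(-\infty,x_0)$ and $x_0\in\{0,1\}$. We often use the bound $\sup_I z^2\le2\|z\|\|z'\|$ for $z\in H^1(I)$.

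\subsection{Three Elementary Lemmas}

\begin{lemma}[Boundary estimate]\label{lem:boundary}
We have $\E\int_0^T\nu_t[-h,0]\dd t\le Ch^2$.
\end{lemma}

\begin{proof}
Take $\phi(x)=e^{x/h}$ in \eqref{eq:spde}. Then $0\le\phi\le1$ on $\R_-$ and $\E|\Res_T(\phi)|\le2$. The stochastic integral has mean zero and the reset term is non-negative, so
\[
\E\int_0^T\Bigl\langle\nu_t,\Bigl(\frac{\sigma_t^2}{2h^2}+\frac{b_t}{h}\Bigr)\phi\Bigr\rangle\dd t\le3+\E F_T .
\]
Now use $b_t/h\ge-\sigma_t^2/(4h^2)-b_t^2/\sigma_t^2$, together with $\E\langle\nu_t,b_t^2\rangle\le C$ and $\phi\ge e^{-1}$ on $[-h,0]$.
\end{proof}

\begin{lemma}[Coercivity]\label{lem:coercive}
For $z,\hat A\in H^1(I)$ and $\hat B,\hat G\in L^2(I)$, set
\[
\mathfrak d=\|\hat A-\sigma_t^2z'\|+\|\hat B-b_tz'\|+\|\hat G-\rho_t\sigma_tz'\| .
\]
Then
\begin{equation}\label{eq:coercive}
(z,\hat A')-2(z,\hat B)+\|\hat G\|^2\le z(x_0)\hat A(x_0)-c\|z'\|^2+\Lambda_t\|z\|^2+C\mathfrak d^2 .
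\end{equation}
\end{lemma}

\begin{proof}
We may assume $\mathfrak d<\infty$, so that $b_tz'\in L^2(I)$. After integrating the first term by parts, the left-hand side is at most
\[
z(x_0)\hat A(x_0)-(1-\rho_t^2)\|\sigma_tz'\|^2-2(z,b_tz')+C\mathfrak d\,(\|z\|+\|z'\|+\mathfrak d).
\]
Since $\liminf_{x\to-\infty}|x|z(x)^2=0$, a second integration by parts gives
\[
-2(z,b_tz')=\int_Ib_t'z^2\dd x-b_t(x_0)z(x_0)^2\le C\|z\|^2+\Lambda_t\|z\|\|z'\| .
\]
Conclude by Young's inequality, using $(1-\rho_t^2)\sigma_t^2\ge c$.
\end{proof}

The left-hand side of \eqref{eq:coercive} is the drift of $\|z\|^2$, by It\^o's formula in $L^2(I)$, whenever
\begin{equation}\label{eq:form}
\mathrm{d}z=(\tfrac12\hat A'-\hat B)\dd t-\hat G\dd W^0 .
\end{equation}

\begin{lemma}[Stochastic Gr\"onwall inequality]\label{lem:gronwall}
Let $Y\ge0$ be adapted and \cadlag, and let $H\ge0$ be adapted, continuous and non-decreasing. Suppose that $Y_t\le\Lambda_t\bigl(H_t+\lambda\int_0^tY_s\dd s\bigr)+M_t$ on $[0,T]$ for some $\lambda>0$. Then, for all $y,L>0$,
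\[
\prob\Bigl[\sup_{t\le T}Y_t>y\Bigr]\le\prob[\Lambda_T>L]+Le^{L\lambda T}\,\E H_T/y .
\]
\end{lemma}

\begin{proof}
Let $\tau=\inf\{t:\Lambda_t>L\}$ and $\bar Y_t=LH_t+L\lambda\int_0^tY_s\dd s+M_t$. For $t<\tau$ we have $Y_t\le\bar Y_t$, so the product rule gives
\[
0\le e^{-L\lambda t}Y_t\le e^{-L\lambda t}\bar Y_t\le LH_t+\int_0^te^{-L\lambda s}\dd M_s .
\]
The right-hand side, stopped at $\tau\wedge T$, is continuous and non-negative. By localization and Fatou's lemma, its mean at any stopping time is at most $L\E H_T$. It therefore exceeds $ye^{-L\lambda T}$ with probability at most $Le^{L\lambda T}\E H_T/y$.
\end{proof}

\subsection{The Mollified Equation and an \texorpdfstring{$L^2$}{L2} Bound}

In this subsection $I=(-\infty,1)$. Fix a smooth probability density $\eta$ on $\R$ that is positive on $(0,1)$ and zero elsewhere. Let $\eta_h=h^{-1}\eta(\cdot/h)$ and $\Phi_h(x)=\int_{-\infty}^x\eta_h$, so that $\Phi_h=0$ on $\R_-$ and $\Phi_h=1$ on $[h,\infty)$. Define
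\begin{gather*}
U_t=\Phi_h*\nu_t,\qquad v_t=U_t'=\eta_h*\nu_t,\qquad S=\Phi_h*\mures,\\
A_t=\eta_h*(\sigma_t^2\nu_t),\qquad B_t=\eta_h*(b_t\nu_t),\qquad G_t=\rho_t\,\eta_h*(\sigma_t\nu_t).
\end{gather*}
For fixed $h$, these functions lie in every $H^k(I)$, with norms that are a.s.\ bounded in $t$. Also $0\le S\le\ind_{[-R,\infty)}$, so $\|S\|\le C$. We can thus define an $H^3(I)$-valued semimartingale $Z$ by
\begin{equation}\label{eq:Z}
\mathrm{d}Z_t=\bigl(\tfrac12A_t'-B_t+\rr_tS\bigr)\dd t-G_t\dd W^0_t-\Phi_h\dd F_t,\qquad Z_0=\Phi_h*V_0 .
\end{equation}
Let $\Err=U-Z$. Point evaluations of derivatives of order $j\le2$ are continuous on $H^3(I)$, so comparing \eqref{eq:Z} with \eqref{eq:spde} shows that
\[
\Err^{(j)}_t(x)=\Res_t\bigl(\Phi_h^{(j)}(x-\cdot)\bigr),\qquad j=0,1,2 .
\]
These test functions vanish on $[x,\infty)$ and satisfy $[\Phi_h^{(j)}(x-\cdot)]^2\le Ch^{-6}e^{x}$. Hence $\E\int_I(1+|x|)^2\sup_t|\Err^{(j)}_t(x)|^2\dd x\le Ch$, and consequently
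\begin{equation}\label{eq:err}
\sum_{j=0}^2\bigl\|(1+|x|)\Err^{(j)}_t\bigr\|+\|\Err_t\|_{L^1(I)}+\sup_I|\Err_t|\le\Lambda_t\sqrt h .
\end{equation}

\begin{lemma}[Commutators]\label{lem:comm}
For $g\in\{\sigma_t,\sigma_t^2,b_t\}$,
\[
\|\eta_h*(g\nu_t)-gZ_t'\|\le\Lambda_t\sqrt h,\qquad\|(\eta_h*(g\nu_t))'-gZ_t''\|\le C\|Z_t'\|+\Lambda_t .
\]
\end{lemma}

\begin{proof}
The function $g$ has Lipschitz constant at most $C$, and $|g(0)|\le\Lambda_t$. By \eqref{eq:err}, we may replace $Z'$ and $Z''$ by $v$ and $v'$. Since $\ind_{[0,1]}\le C\sum_{k=-1}^1\eta(\cdot+k/2)$, we have, for $j=0,1$,
\[
\Bigl|\int\eta_h^{(j)}(x-y)\bigl(g(y)-g(x)\bigr)\nu_t(\mathrm{d}y)\Bigr|\le Ch^{-j}\nu_t[x-h,x]\le Ch^{1-j}\sum_{k=-1}^1v_t(x+kh/2).
\]
As $v_t$ vanishes outside $I$, this gives $\|(\eta_h*(g\nu_t))^{(j)}-gv_t^{(j)}\|\le Ch^{1-j}\|v_t\|$. For $j=0$, use $\|v_t\|\le\|\eta_h\|\le Ch^{-1/2}$. For $j=1$, use $\|v_t\|\le\|Z'_t\|+\Lambda_t$.
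\end{proof}

\begin{proposition}[Uniform $L^2$ bound]\label{prop:L2}
We have $\|Z_t'\|+\|v_t\|\le\Lambda_t$.
\end{proposition}

\begin{proof}
Apart from the extra term $-\eta_h\dd F$, the process $z=Z'$ solves \eqref{eq:form} with $\hat A=A'+2\rr S$, $\hat B=B'$ and $\hat G=G'$. Lemma~\ref{lem:comm} gives $\mathfrak d\le C\|z_t\|+\Lambda_t$. The boundary term in \eqref{eq:coercive} is absent, since $\eta_h(1-\cdot)$ vanishes on $\R_-$ and so $z_t(1)=0$.

The extra term contributes $-(z_{t-}+z_t,\eta_h)\dd F_t$ to $\mathrm{d}\|z_t\|^2$. Because $z=v-\Err'$ and $v\ge0$, we have $-(z_t,\eta_h)\le\|\Err_t'\|\|\eta_h\|\le\Lambda_t$, and likewise for $z_{t-}$. Since $\|z_0\|\le\|V_0\|$, Lemma~\ref{lem:coercive} yields
\[
\|z_t\|^2\le\Lambda_t\Bigl(1+\int_0^t\|z_s\|^2\dd s\Bigr)+M_t .
\]
By Lemma~\ref{lem:gronwall}, $\sup_{s\le t}\|z_s\|$ is a random constant. The bound for $v$ follows from \eqref{eq:err}.
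\end{proof}

\subsection{Comparison of Two Pairs -- Proof of Theorem~\ref{thm:stab}}

Let $(\tilde\nu,\tilde F)$ be a second $h$-approximate solution with bound $K$. We now take $I=(-\infty,0)$ and set
\[
z=Z-\tilde Z,\qquad\delta_t=d_0(\nu_t,\tilde\nu_t),\qquad D_t=\delta_t+|\ff_t-\tilde\ff_t|+|\rr_t-\tilde\rr_t| .
\]

\step{Step 1: the energy inequality.} Since $\Phi_h=0$ on $I$, the $\mathrm{d}F$ term in \eqref{eq:Z} disappears. Thus $z_0=0$, and $z$ solves \eqref{eq:form} with
\[
\hat A=A-\tilde A,\qquad\hat B=B-\tilde B-(\rr-\tilde\rr)S,\qquad\hat G=G-\tilde G .
\]
We write
\[
\hat B-bz'=(B-bZ')-(\tilde B-\tilde b\tilde Z')+(b-\tilde b)\tilde Z'-(\rr-\tilde\rr)S,
\]
and split $\hat A-\sigma^2z'$ and $\hat G-\rho\sigma z'$ in the same way. We have $\sup_x|b_t-\tilde b_t|+|\rho_t-\tilde\rho_t|\le CD_t$, so Lemma~\ref{lem:comm} and Proposition~\ref{prop:L2} give $\mathfrak d\le\Lambda_t(\sqrt h+D_t)$.

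At the boundary, $|z_t(0)|\le\Lambda_t$ by \eqref{eq:err}, and $|\hat A_t(0)|\le Ch^{-1}(\nu_t+\tilde\nu_t)[-h,0]$. Lemma~\ref{lem:boundary} then gives $\int_0^t|z_s(0)\hat A_s(0)|\dd s\le\Lambda_th$. By Lemma~\ref{lem:coercive},
\begin{equation}\label{eq:energy}
\|z_t\|^2+c\int_0^t\|z_s'\|^2\dd s\le\Lambda_t\Bigl(h+\int_0^t\bigl(\|z_s\|^2+D_s^2\bigr)\dd s\Bigr)+M_t .
\end{equation}

\step{Step 2: $D$ is controlled by $\delta$.} Subtract the two mass balances \eqref{eq:mass}. As $\E\sup_t\Res_t(1)^2\le h$, Gr\"onwall's inequality gives
\begin{equation}\label{eq:F}
|F_t-\tilde F_t|\le\delta_t+C\int_0^t\delta_s\dd s+\Lambda_t\sqrt h .
\end{equation}
By \eqref{eq:conv} and Young's convolution inequality, it follows that
\begin{equation}\label{eq:D}
\int_0^tD_s^2\dd s\le C\int_0^t\delta_s^2\dd s+\Lambda_th .
\end{equation}

\step{Step 3: $\delta$ is controlled by $z$.} We have $\nu_t(\R_-)-U_t(0)=\int_0^hv_t\dd x\le\Lambda_t\sqrt h$ by Proposition~\ref{prop:L2}, and $0\le\nu_t(-\infty,x]-U_t(x)\le\nu_t[x-h,x]$. With \eqref{eq:err}, this gives
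\[
|\nu_t(\R_-)-Z_t(0)|+\int_{-\infty}^0\bigl|\nu_t(-\infty,x]-Z_t(x)\bigr|\dd x\le\Lambda_t\sqrt h ,
\]
and the same holds for $\tilde\nu$. Let $\lambda\ge1$ and split the integral in \eqref{eq:d0} at $-\lambda$. Using the Cauchy--Schwarz inequality on $[-\lambda,0]$, we obtain
\begin{equation}\label{eq:delta}
\delta_t\le\bigl(2\|z_t\|\|z_t'\|\bigr)^{1/2}+\sqrt\lambda\,\|z_t\|+\Theta_t+\Lambda_t\sqrt h,\qquad\Theta_t:=\langle\nu_t+\tilde\nu_t,(|x|-\lambda)^+\rangle .
\end{equation}
Here $\Theta_t\le\Lambda_t$, and no random constant depends on $\lambda$. Since $(|x|-\lambda)^+\le e^{a(|x|-\lambda)}$, we also have $\E\sup_t\Theta_t\le2K(a)e^{-a\lambda}$ for all $a\ge1$.

\step{Step 4: conclusion.} Insert \eqref{eq:D} and \eqref{eq:delta} into \eqref{eq:energy}. Young's inequality absorbs the term $\Lambda_t\int_0^t\|z_s\|\|z_s'\|\dd s$, and $\Theta_s^2\le\Lambda_t\Theta_s$. This leaves
\[
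\|z_t\|^2\le\Lambda_t\Bigl(h+\int_0^t\Theta_s\dd s+\lambda\int_0^t\|z_s\|^2\dd s\Bigr)+M_t .
\]
Lemma~\ref{lem:gronwall} and the choice $a=LT+1$ give
\[
\prob\Bigl[\sup_{t\le T}\|z_t\|^2>y\Bigr]\le\prob[\Lambda_T>L]+\frac Ly\Bigl(he^{L\lambda T}+2TK(LT+1)e^{-\lambda}\Bigr).
\]
Letting $h\to0$, then $\lambda\to\infty$, and then $L\to\infty$, we see that $\sup_t\|z_t\|\to0$ in probability as $h\to0$. Now return to \eqref{eq:delta}, where $\|z_t'\|\le\Lambda_T$ by Proposition~\ref{prop:L2}. Letting $h\to0$ and then $\lambda\to\infty$ shows that $\sup_t\delta_t\to0$ in probability. By \eqref{eq:F}, so does $\sup_t|F_t-\tilde F_t|$. All bounds were uniform over the two pairs, so Theorem~\ref{thm:stab} is proved.\qed

\section{The Mean-Field Limit -- Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\noindent\underline{(a) Convergence.} By Propositions~\ref{prop:moments} and~\ref{prop:residual} and Theorem~\ref{thm:stab}, the sequence $(\nu^N,F^N)$ is Cauchy in probability for the uniform metric on $D_\M\times D_\R$, which is complete. Its limit $(\nu,F)$ is admissible by Fatou's lemma.

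By \eqref{eq:conv}, $\ff^N\to\ff$ and $\rr^N\to\rr$ in probability, uniformly in $t$. Hence $b^N_t(x)\to b_t(x)$ and $\rho^N_t\to\rho_t$ in probability, uniformly in $(t,x)$. For $\phi\in\mathscr S$, the functions $\phi$, $b_t\phi'$, $\sigma_t^2\phi''$ and $\sigma_t\phi'$ are a.s.\ bounded and Lipschitz, uniformly in $t$. So all the integrands in \eqref{eq:spde} converge uniformly in probability, and $\Res^N_t(\phi)\to\Res_t(\phi)$ in probability. Proposition~\ref{prop:residual} now gives $\Res(\phi)=0$.

\step{(b) Uniqueness.} Let $\mathcal G_1$ and $\mathcal G_2$ be generated by the inputs of the neurons with odd and even labels, respectively, $W^0$ being excluded. Build one sequence of particle systems from $W^0$ and the odd labels, and another from $W^0$ and the even labels. By Theorem~\ref{thm:stab}, both converge to $(\nu,F)$. Any bounded measurable functional $Y$ of $(\nu,F)$ is therefore measurable, up to null sets, for both $\sigma(W^0)\vee\mathcal G_1$ and $\sigma(W^0)\vee\mathcal G_2$. The second property makes $(Y,W^0)$ independent of $\mathcal G_1$, so the first gives
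\[
Y=\E[Y\mid W^0,\mathcal G_1]=\E[Y\mid W^0].
\]
Since $D_\M\times D_\R$ is Polish for the $J_1$-topology, it follows that $(\nu,F)=Q(W^0)$ a.s.\ for a Borel map $Q$. The increments of $W^0$ after time $t$ are independent of $\mathcal F_t$, so $(\nu,F)$ is also adapted to the augmented filtration of $W^0$.

Now let $(\tilde\nu,\tilde F)$ be any solution on any filtered space, driven by a Brownian motion $\tilde W^0$. Pass to a product space that carries the remaining inputs. By Theorem~\ref{thm:stab}, the particle systems driven by $\tilde W^0$ converge to $(\tilde\nu,\tilde F)$. Their joint laws with the common noise do not depend on the space, so $(\tilde\nu,\tilde F,\tilde W^0)$ has the law of $(Q(W^0),W^0)$. Hence $(\tilde\nu,\tilde F)=Q(\tilde W^0)$ a.s.

\step{(c) Regularity.} The solution is $h$-approximate for every $h$. By Proposition~\ref{prop:L2} and Fatou's lemma,
\[
\Xi:=\liminf_{n\to\infty}\sup_{t\le T}\|\eta_{1/n}*\nu_t\|_{L^2(\R)}<\infty\qquad\text{a.s.}
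\]
Thus $|\langle\nu_t,\phi\rangle|\le\Xi\|\phi\|_{L^2}$ for all $t$ and all $\phi\in\mathcal C_c(\R)$, so $\nu_t$ has a density with $\|V_t\|_{L^2}\le\Xi$.

We turn to Assumption~\ref{ass:class}. Condition (i) holds by construction, and (ii) is \eqref{eq:mass}, because $\nu_t(\{0\})=0$. Condition (iii) follows from \eqref{eq:K}, and (iv) from Lemma~\ref{lem:boundary}, for any $\beta<1$. For (v), it suffices to consider $[x_1,x_2]\subset\R_-$, of length $\ell>0$. Choose $\chi\in\mathcal C_c^\infty(\R)$ with $\chi\ge\ind_{[x_1,x_2]}$ and $\int\chi\le2\ell$. Define a test function by $\phi(0)=0$ and $\phi'(x)=\int_{-\infty}^x\chi$. Then $|\phi'|\le2\ell$ and $|\phi(x)|\le2\ell|x|$. Taking expectations in \eqref{eq:spde} gives $\E\int_0^T\langle\nu_t,\sigma_t^2\chi\rangle\dd t\le C\ell$. Since $\nu_t$ has mass at most one, (v) holds with $\theta=1$.

\step{(d) The $M_1$ formulation.} By (a), $(\nu^N,F^N,W^0)$ converges in law on the Polish space $(D_\M,J_1)\times(D_\R,J_1)\times\mathcal C_\R$, so it is tight there. The $M_1$-topology on $D_{\mathscr S'}$ is generated by the $M_1$ pseudometrics of the seminorms $\sup_{\phi\in\mathcal B}|\langle\cdot,\phi\rangle|$, for $\mathcal B\subset\mathscr S$ bounded \cite[Section~2]{Ledger}. On differences of elements of $\M$, each such seminorm is at most $C_{\mathcal B}\,d_0$, and $M_1$ distances are bounded by the corresponding $J_1$ distances. The inclusion of the Polish space above into $(D_{\mathscr S'},M_1)\times(D_\R,M_1)\times\mathcal C_\R$ is therefore continuous. Tightness, weak convergence and the measurability of $Q$ all carry over. In particular, the only limit point is the law of the solution. Finally, $|\langle\nu^N_t-\nu_t,x\rangle|\le d_0(\nu^N_t,\nu_t)$ gives the convergence of the means.\qed

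\end{document}
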